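\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\un}{\underline}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{The Kirkwood formula is exact for the\\ one-dimensional Sznajd model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
In the Sznajd model, two neighbours that share an opinion impose it on the
sites around them. A Kirkwood approximation predicts that on a long ring,
started from independent opinions with a density $p$ of ones, the ones win with
probability $p^2/(p^2+(1-p)^2)$. Whether this formula is exact has been
debated since 2008. We prove that it is. In fact, we find the exit
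probability on every finite ring, and show that it depends neither on the
range nor on the rates of the interaction. For the $q$-voter model, where $q$
consecutive sites have to agree, we show that the limiting exit probability
exists and is continuous in $p$, but that the proposed formula
$p^q/(p^q+(1-p)^q)$ is false for every $q\geq3$. The proof for $q=2$ uses a
coding of the domain walls, in which the dynamics preserve a linear space of
signed measures built from independently coloured intervals.
\end{abstract}

\section{Introduction and main result}

A basic quantity in opinion dynamics is the \emph{exit probability}, the
probability that a finite population ends up unanimous in favour of a given
opinion. For the voter model on a ring it equals the initial frequency of that
opinion, because this frequency is a martingale. When persuasion requires a
group of agreeing individuals, the frequency is no longer a martingale and the
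moment equations do not close. One of the best known models of this kind is
the Sznajd model \cite{SS00}; see \cite{CFL09} for a survey.

In this paper we compute the exit probability of the one-dimensional Sznajd
model. We also show that the answer does not extend in the expected way to
groups of more than two individuals.

The following definition covers the usual variants of the model. Let $\Lambda$
be $\Z$ or the ring $\Z_N=\Z/N\Z$, and fix integers $q\geq2$ and $R\geq1$. The
\emph{panel} at $i\in\Lambda$ consists of the sites $i,\ldots,i+q-1$. It is
\emph{unanimous} in a configuration $x\in\{0,1\}^\Lambda$ if $x$ is constant on
it. For $0\leq a,b\leq R$ we define an \emph{update} $\Phi_{i,a,b}$ with
\emph{span} $\{i-a,\ldots,i+q-1+b\}$ by
\begin{equation}\label{update}
\Phi_{i,a,b}x(k):=\begin{cases}
x(i)&\mbox{if $k$ is in the span and the panel at $i$ is unanimous,}\\
x(k)&\mbox{otherwise.}\end{cases}
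\end{equation}
Let $r(a,b)\geq0$ be rates, not all zero, with $r(0,0)=0$. The \emph{$q$-voter
model} $X=(X_t)_{t\geq0}$ is obtained by applying each $\Phi_{i,a,b}$ at the
times of a Poisson process of rate $r(a,b)$, these processes being independent
of each other and of $X_0$. The \emph{Sznajd model} is the case $q=2$. (As is
customary, disagreeing pairs do nothing.) We call the rates \emph{symmetric} if
$r(a,b)=r(b,a)$.

In the standard model only $r(1,1)$ is positive. The variant of \cite{SSP08}
has only $r(1,0)=r(0,1)$ positive, and the range $R$ model of \cite{CP11} has
only $r(R,R)$ positive. The models with $q\geq3$ were introduced in
\cite{PST11} as one-dimensional versions of the model of \cite{CMP09}.

On a ring, a configuration without unanimous panels is frozen. From any other
configuration the process is a.s.\ absorbed in one of the constant
configurations $\un0,\un1$. Indeed, a panel that acts stays unanimous, and
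its type can be spread over the whole ring by finitely many updates. Let
$E_N(p)$ be the probability of absorption in $\un1$ for the process on $\Z_N$
started in product measure with density $p$. For $x\in\{0,1\}^{\Z_N}$, put
\begin{equation}\label{fdef}
n_\tau(x):=\big|\{i\in\Z_N:x(i)=x(i+1)=\tau\}\big|\quad(\tau=0,1),\qquad
f(x):=\frac{n_1(x)}{n_0(x)+n_1(x)},
\end{equation}
with $f(x):=0$ if the denominator vanishes. Here is our main result.

\begin{theorem}{\bf(Exit probability of the Sznajd model)}\label{T:main}
Let $q=2$. For any range and rates, any $N\geq2$ and any $p\in[0,1]$, one has
$E_N(p)=\E[f(X_0)]$. In particular, $E_N(p)$ does not depend on the range or
the rates, and
\begin{equation}\label{kirk}
\lim_{N\to\infty}E_N(p)=\frac{p^2}{p^2+(1-p)^2}.
\end{equation}
\end{theorem}

Larger panels behave differently.

\begin{theorem}{\bf(Larger panels)}\label{T:large}
Assume that the rates are symmetric.
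\begin{itemize}
\item[{\rm(a)}] For every $q\geq2$, the limit $E(p):=\lim_{N\to\infty}E_N(p)$
exists and is continuous on $[0,1]$.
\item[{\rm(b)}] If $q\geq3$ and $R=1$, then
\begin{equation}\label{fail}
\liminf_{p\downarrow0}\;p^{-(q+1)}\Big(E(p)-\frac{p^q}{p^q+(1-p)^q}\Big)
\geq\frac1{50}.
\end{equation}
\end{itemize}
\end{theorem}

We briefly review the history of the problem. Formula (\ref{kirk}) was
proposed independently by Lambiotte and Redner \cite{LR08} and by Slanina,
Sznajd-Weron and Przyby\l a \cite{SSP08}. They obtained it from the Kirkwood
approximation, which replaces three- and four-point functions by products of
lower ones. The formula fits simulations very well, although the assumptions
behind it are inconsistent \cite{TG15}. Galam and Martins \cite{GM11}
suggested that the fit is a finite size effect and that the true limit is a
step function. Castellano and Pastor-Satorras \cite{CP11} observed numerically
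that the exit probability does not depend on $R$. Assuming this, they
rederived (\ref{kirk}) by taking $R$ so large that the first update decides
the outcome. Theorem~\ref{T:main} proves both the formula and the independence
of the range.

The formula $p^q/(p^q+(1-p)^q)$ was conjectured in \cite{PST11}, on the basis
of simulations and a postulated conservation law. Timpanaro and Prado
\cite{TP14} then simulated rings with about $10^7$ sites and found small
deviations for $q=3,4,5$, but none for $q=2$. Under some unproved hypotheses,
they also obtained bounds that exclude a step function. A better
approximation for $q\geq3$ was given in \cite{TG14}. Theorem~\ref{T:large}
excludes the step function and disproves the conjecture of \cite{PST11} for
every $q\geq3$. It does not identify $E$ for these $q$.

We know of no earlier proof of any of these statements. The closest rigorous
work seems to be that of Andjel, Liggett and Mountford \cite{ALM92} on
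one-dimensional threshold voter models. They prove clustering and convergence
to a mixture of the two traps, and study the weights of this mixture, in
particular at low density.

In Section~\ref{S:meth} we state the conservation law behind
Theorem~\ref{T:main} and explain where it comes from. We also treat the
infinite line, where we can allow correlated initial states, and state the
estimate behind Theorem~\ref{T:large}~(b). All proofs are in
Section~\ref{S:proofs}.

\section{Methods and further results}\label{S:meth}

\subsection{A conservation law}

We call a bond $(i,i+1)$ a \emph{wall} if $x(i)\neq x(i+1)$. On $\Z_N$ there
are $W:=N-n_0-n_1$ walls and $n_1+W/2$ ones. The next theorem therefore applies
to product measures, to the uniform law on configurations with a given number
of ones, and to Gibbs measures of the nearest-neighbour Ising model.

\begin{theorem}{\bf(Conservation law)}\label{T:cons}
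Let $X$ be a Sznajd model on $\Z_N$ with arbitrary rates. Assume that
$\P[X_0=x]$ depends on $x$ only through $n_0(x)$ and $n_1(x)$. Then
\begin{equation}\label{cons}
\E[f(X_t)]=\E[f(X_0)]=\P[X\mbox{ is absorbed in }\un1]\qquad(t\geq0).
\end{equation}
\end{theorem}

This is an exact form, for $q=2$, of the law postulated in \cite{PST11}.

\medskip\noi
{\bf Remark} The function $f$ is not harmonic, so some assumption on the
initial law is needed. Take $N=7$ and let $r(1,0)=r(0,1)=1$ be the only nonzero
rates. There are 21 configurations with $n_0=1$ and $n_1=2$. Fourteen are
rotations or reflections of $0011101$, and seven are rotations of $0011011$.
Conditioning on the first jump shows that their exit probabilities $h$ and $h'$
satisfy
\[
4h=(1-h)+\tfrac25+1+\tfrac45,\qquad 3h'=(1-h)+1+\tfrac45 .
\]
So $h=\frac{16}{25}$ and $h'=\frac{18}{25}$. Neither equals $\frac23$, but the
average $(14h+7h')/21$ does.

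\subsection{Beads and signed measures}\label{S:beads}

In this subsection $q=2$, and we work with rings of all sizes at once. A bond
that is not a wall will be called a \emph{bead}, and its \emph{type} is the
common type of its two sites. Let
\[
\Omega:=\bigcup_{N\geq1}\big\{x\in\{0,1\}^{\Z_N}:x(0)=x(1)\big\}
\]
be the set of configurations with a bead at $(0,1)$. For $x\in\Omega$, number
the beads $1,\ldots,n$ from left to right, starting with the one at $(0,1)$.
Bead indices are read modulo $n$. Let $\sigma_i$ be the type of bead $i$. The
number of walls between beads $i$ and $i+1$ is odd precisely when
$\sigma_i\neq\sigma_{i+1}$, so we can write it as
\begin{equation}\label{code}
2j_i+1_{\{\sigma_i\neq\sigma_{i+1}\}}\qquad\mbox{with }j_i\in\N=\{0,1,\ldots\}.
\end{equation}
The map $x\mapsto(n,j,\sigma)$ is a bijection from $\Omega$ to the set of all
triples with $n\geq1$, $j\in\N^n$ and $\sigma\in\{0,1\}^n$. In these
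coordinates, $f=n^{-1}\sum_i\sigma_i$.

We need three maps on $\Omega$. The rotation $\theta$ moves the next bead to
the position $(0,1)$, and is invertible. The reflection $\rho$ is given by
$\rho x(i):=x(1-i)$. The \emph{push} $\psi:=\Phi_{0,0,1}$ gives site $2$ the
type of bead $1$.

\begin{lemma}{\bf(Updates in terms of beads)}\label{L:push}
On $\Omega$, one has
\begin{equation}\label{compose}
\Phi_{0,a,b}=\rho\,\theta^{-a}(\theta\psi)^a\rho\;\theta^{-b}(\theta\psi)^b .
\end{equation}
The push acts on $(n,j,\sigma)$ as follows.
\begin{itemize}
\item[{\rm(i)}] If $j_1\geq1$, the image has $n+2$ beads, with coordinates
\[
(0,0,j_1-1,j_2,\ldots,j_n)\quad\mbox{and}\quad
(\sigma_1,\sigma_1,\sigma_1,\sigma_2,\ldots,\sigma_n).
\]
\item[{\rm(ii)}] If $j_1=0$ and $n\geq2$, then $j_2$ increases by
$1_{\{\sigma_1\neq\sigma_2\neq\sigma_3\}}$, after which $\sigma_2$ is replaced
by $\sigma_1$.
\item[{\rm(iii)}] If $j_1=0$ and $n=1$, nothing changes.
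\end{itemize}
\end{lemma}

Thus a bead either reproduces, as in a P\'olya urn, or copies its type to its
neighbour, as in a voter model. If $j$ evolved without reference to the types,
neither move would favour a type. The obstacle is the indicator in (ii).

To deal with it, fix $0<u<1$ and set $u_1:=u$ and $u_0:=1-u$. For $n\geq1$,
$j\in\N^n$ and $S\subset\{1,\ldots,n\}$, let $\nu_{n,j,S}$ be the measure on
$\Omega$ that is concentrated on the triples with the given $n$ and $j$, and
gives $(n,j,\sigma)$ the mass
\begin{equation}\label{nudef}
\prod_{i\in S}u_{\sigma_{i+1}}\prod_{i\notin S}1_{\{\sigma_i=\sigma_{i+1}\}}.
\end{equation}
For $S\neq\emptyset$, this is the law obtained by cutting the necklace of beads
after each $i\in S$ and giving the resulting arcs independent types with mean
$u$. Such laws are familiar from voter model duality
\cite[Chapter~V]{Lig85}. For $S=\emptyset$, each of the two constant sequences
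gets mass one. Let $V_u$ be the real linear span of all the $\nu_{n,j,S}$. We
write $T\nu$ for the image of a signed measure $\nu$ under a map $T$.

\begin{lemma}{\bf(An invariant space)}\label{L:span}
If $\nu\in V_u$ and $T$ is one of the maps $\theta,\theta^{-1},\rho,\psi$, then
\[
T\nu\in V_u\qquad\mbox{and}\qquad\int f\,{\rm d}(T\nu)=\int f\,{\rm d}\nu .
\]
\end{lemma}

The reason is that three independent types satisfy
$\sigma_1\neq\sigma_2\neq\sigma_3$ and $\sigma_1=\tau$ with probability
$u_0u_1\cdot u_\tau$. So on the event that creates an extra pair of walls, the
outer two beads look like part of a single arc of mean $u$. The complementary
event is handled by subtraction, which is why signed measures are needed. We
obtain Theorem~\ref{T:cons} by summing the $\nu_{n,j,S}$ with suitable weights
and comparing coefficients of power series.

\subsection{The infinite line}

We return to general $q\geq2$. For a process with a translation invariant
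initial law, put
\[
m(t):=\P[X_t(0)=1],\qquad w(t):=\P[X_t(0)\neq X_t(1)].
\]
Let $c_L(t)$ be the probability that, at time $t$, the interval
$\{1,\ldots,L\}$ contains a unanimous panel and at least two walls. (An
interval contains a bond if it contains both its sites.) The next lemma uses
the density of disagreeing pairs as a Lyapunov function. This is a classical
idea; compare \cite{ALM92}.

\begin{lemma}{\bf(Walls control the drift)}\label{L:walls}
Assume that the rates are symmetric and the initial law is translation
invariant. Then $w$ is nonincreasing, and for $L\geq1$ and $0\leq t\leq t'$,
\begin{align}
c_L(t)&\leq C_L\big(w(t)-w(t+1)\big),\label{cL}\\
|m(t')-m(t)|&\leq C\,w(t).\label{drift}
\end{align}
The finite constants depend only on $q$, $R$, the rates and, for $C_L$, on $L$.
These statements hold on $\Z$, and on $\Z_N$ for all $N$ above a threshold that
depends on the same data.
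\end{lemma}

\begin{proposition}{\bf(Clustering)}\label{P:clust}
Let $X$ be a $q$-voter model on $\Z$ with symmetric rates. Assume that the law
of $X_0$ is translation invariant and that $X_0$ a.s.\ has a unanimous panel.
Then $w(t)\to0$, the limit $m(\infty):=\lim_{t\to\infty}m(t)$ exists, and the
law of $X_t$ converges weakly to
$(1-m(\infty))\delta_{\un0}+m(\infty)\delta_{\un1}$.
\end{proposition}

We will see that $m(\infty)=E(p)$ if $X_0$ has product law with density $p$.
For $q=2$ we can identify $m(\infty)$ more generally.

\begin{theorem}{\bf(Markov initial laws)}\label{T:markov}
Let $X$ be a Sznajd model on $\Z$, and let $(X_0(i))_{i\in\Z}$ be a stationary
Markov chain with strictly positive transition probabilities. Then
\begin{equation}\label{ratio}
\P\big[X_t(0)=1\,\big|\,X_t(0)=X_t(1)\big]
\end{equation}
does not depend on $t$. If the rates are symmetric, it equals $m(\infty)$.
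\end{theorem}

For spins $\pm1$ with initial magnetization $M$ and initial nearest-neighbour
two-point function $M_2$, the final magnetization is therefore $2M/(1+M_2)$.
For Markov initial laws, this confirms formula~(21) of \cite{SSP08}.

\subsection{Low density}\label{S:low}

Here $\Lambda=\Z$, $q\geq3$, $R=1$, and the rates are symmetric. We identify a
configuration with its set of ones. For finite $A\subset\Z$, let $X^A$ be the
process started in $A$, and put
\[
H(A):=\liminf_{t\to\infty}\E\big[|X^A_t|\big],\qquad I:=\{0,\ldots,q-1\}.
\]
When $p$ is small, ones that can spread occur mostly as isolated translates of
$I$. The next order in $p$ comes from translates of $I$ with one additional
one nearby.

\begin{lemma}{\bf(The effect of an additional one)}\label{L:extra}
One has $H(I)\geq1$ and $H(I\cup\{q\})\geq2$. Moreover,
\begin{equation}\label{extra}
\sum_{g=1}^q\Big(H\big(I\cup\{q+g\}\big)-1\Big)\geq\frac q2+\frac1{100}.
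\end{equation}
\end{lemma}

To deduce Theorem~\ref{T:large}~(b), we use that the updates are monotone and
commute with the interchange of types. As for winning coalitions in a
self-dual voting game, this implies that two disjoint sets cannot both conquer
the same site. The contributions of different clusters of ones can therefore be
added, without any estimate on their interaction.

\section{Proofs}\label{S:proofs}

\subsection{The conservation law}

{\bf Proof of Lemma~\ref{L:push}} After a push, the bond $(1,2)$ is a bead, so
that $\theta$ rotates by exactly one site. Hence $(\theta\psi)^b$ writes the
type $x(0)$ on the sites $2,\ldots,b+1$ and moves the origin $b$ sites to the
right. All the bonds passed are now beads, so $\theta^{-b}$ moves the origin
back. Thus $\theta^{-b}(\theta\psi)^b=\Phi_{0,0,b}$. Conjugating with $\rho$
gives the update to the left, and (\ref{compose}) follows. The argument also
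applies if the span wraps around the ring, since only one type is ever written.

If $j_1\geq1$, then $(1,2)$ and $(2,3)$ are walls. The push flips site $2$ and
turns both into beads of type $\sigma_1$. This proves (i).

If $j_1=0$ and $\sigma_1=\sigma_2$, which includes case (iii), then $(1,2)$ is
a bead and nothing changes. If $j_1=0$ and $\sigma_1\neq\sigma_2$, then $(1,2)$
is a wall and $(2,3)$ is bead $2$. The push turns $(1,2)$ into a bead of type
$\sigma_1$ and $(2,3)$ into a wall. So the number of walls between beads $2$
and $3$ grows by one. By (\ref{code}), this increases $j_2$ if and only if that
number was odd, i.e., $\sigma_2\neq\sigma_3$. This proves (ii).\qed

\noi
{\bf Proof of Lemma~\ref{L:span}} By linearity we may take $\nu=\nu_{n,j,S}$.
The description in terms of arcs shows that $\theta$, $\theta^{-1}$ and $\rho$
map $\nu$ to a measure of the same form. They also preserve $f$. It remains to
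consider $\psi$, in cases (i) and (ii) of Lemma~\ref{L:push}.

In case (i), the two new beads join the arc of bead $1$. Hence
$\psi\nu=\nu_{n+2,j',S'}$, where $j'=(0,0,j_1-1,j_2,\ldots,j_n)$ and
$S'=\{i+2:i\in S\}\subset\{3,\ldots,n+2\}$.

In case (ii) there are three possibilities.

If $1\notin S$, then $\sigma_1=\sigma_2$ on the support of $\nu$, and
$\psi\nu=\nu$.

If $1\in S$ and $2\notin S$, then $\sigma_2=\sigma_3$ on the support of $\nu$,
so $j$ does not change. Bead $2$ moves from the arc of bead $3$ to that of bead
$1$. Hence $\psi\nu=\nu_{n,j,S'}$ with $S'=(S\setminus\{1\})\cup\{2\}$.

If $1,2\in S$, the factors $i=1,2$ in (\ref{nudef}) are
$u_{\sigma_2}u_{\sigma_3}$, and no other factor involves $\sigma_2$. Let $\chi$
be the map that replaces $\sigma_2$ by $\sigma_1$ and keeps $j$ fixed. Summing
over $\sigma_2$ gives $\chi\nu=\nu_{n,j,S\setminus\{1\}}$. Let $\nu'$ be the
restriction of $\nu$ to $\{\sigma_1\neq\sigma_2\neq\sigma_3\}$. Since
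\[
\sum_{\sigma_2}u_{\sigma_2}u_{\sigma_3}1_{\{\sigma_1\neq\sigma_2\neq\sigma_3\}}
=u_0u_1\,1_{\{\sigma_1=\sigma_3\}},
\]
we have $\chi\nu'=u_0u_1\,\nu_{n,j,S\setminus\{1,2\}}$. The map $\psi$ differs
from $\chi$ only in that it increases $j_2$ on the support of $\nu'$.
Writing $e_2$ for the second unit vector, we conclude that
\begin{equation}\label{key}
\psi\nu=\nu_{n,j,S\setminus\{1\}}
+u_0u_1\big(\nu_{n,j+e_2,S\setminus\{1,2\}}-\nu_{n,j,S\setminus\{1,2\}}\big).
\end{equation}
These calculations include the case $n=2$, where $\sigma_3=\sigma_1$. So
$\psi\nu\in V_u$ in all cases.

Finally, on the support of $\nu$, the function $f\circ\psi-f$ equals
\[
\frac{2\sigma_1+\sum_i\sigma_i}{n+2}-\frac{\sum_i\sigma_i}{n}
\quad\mbox{in case (i)},\qquad
\frac{\sigma_1-\sigma_2}{n}\quad\mbox{in case (ii)}.
\]
Both are linear combinations of the $\sigma_i$ whose coefficients sum to zero.
The integral $\int\sigma_i\,{\rm d}\nu$ does not depend on $i$: it is $u$ if
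$S\neq\emptyset$ and $1$ if $S=\emptyset$. Hence
$\int(f\circ\psi-f)\,{\rm d}\nu=0$.\qed

\noi
{\bf Proof of Theorem~\ref{T:cons}} Fix $t\geq0$. For a configuration $x$ on
any ring, put $\Delta(x):=\E^x[f(X_t)]-f(x)$. This function is invariant under
rotations, satisfies $|\Delta|\leq1$, and vanishes if $x$ has no beads. We
first show that
\begin{equation}\label{orth}
\int\Delta\,{\rm d}\nu=0\qquad(0<u<1,\ \nu\in V_u).
\end{equation}

Let $G$ be the generator of the Markov chain on $\Omega$ that jumps from a
state $x$ with $n$ beads to $\Phi_{0,a,b}\theta^kx$ with rate $r(a,b)$, for
each $a,b$ and $0\leq k<n$. Up to rotations this chain is $X$, so
$\Delta=e^{tG}f-f$ on $\Omega$. For $\nu=\nu_{n,j,S}$,
\[
\nu G=\sum_{k=0}^{n-1}\sum_{a,b}r(a,b)\big(\Phi_{0,a,b}\theta^k\nu-\nu\big).
\]
By (\ref{compose}) and Lemma~\ref{L:span}, we have $\nu G\in V_u$ and
$\int f\,{\rm d}(\nu G)=0$. By linearity the same holds for all $\nu\in V_u$,
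and by induction $\int f\,{\rm d}(\nu G^k)=0$ for all $k\geq1$. Each
$\nu\in V_u$ lives on finitely many rings, and $G$ preserves the size of the
ring. We may therefore expand $e^{tG}$ as the exponential of a finite matrix,
which gives (\ref{orth}).

Next we combine the $\nu_{n,j,S}$ as in the random cluster expansion of an
Ising chain \cite{FK72}. Let $0<z_0,z_1<\frac12$ and $0<z<\frac14$. By the
intermediate value theorem there is an $\alpha\in(0,z_0\wedge z_1)$ such that
\[
(z_0-\alpha)(z_1-\alpha)=z\,z_0z_1 .
\]
Put $\beta:=z_0+z_1-2\alpha$ and $u:=(z_1-\alpha)/\beta$. Then
$\alpha+\beta u_\tau=z_\tau$ for $\tau=0,1$, and $\beta^2u_0u_1=z\,z_0z_1$.
Define a positive measure on $\Omega$ by
\[
\mu:=\sum_{n\geq1}\ \sum_{j\in\N^n}\ \sum_{S\subset\{1,\ldots,n\}}
z^{|j|}\,\alpha^{n-|S|}\beta^{|S|}\,\nu_{n,j,S},
\qquad\mbox{where }|j|:=\sum_ij_i .
\]
Let $x=(n,j,\sigma)$, and let $2k$ be the number of $i$ with
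$\sigma_i\neq\sigma_{i+1}$. Then $\sigma_i=\sigma_{i+1}=\tau$ for exactly
$n_\tau-k$ values of $i$, and $x$ has $W=2|j|+2k$ walls. Summing over $S$, we
find that
\begin{align*}
\mu(\{x\})&=z^{|j|}\prod_{i=1}^n
\big(\alpha1_{\{\sigma_i=\sigma_{i+1}\}}+\beta u_{\sigma_{i+1}}\big)\\
&=z^{|j|}\,z_0^{n_0-k}z_1^{n_1-k}(\beta^2u_0u_1)^k
=z_0^{n_0}z_1^{n_1}z^{W/2}.
\end{align*}
Since $n_0+n_1+W=N$ and $z_0,z_1,\sqrt z<\frac12$, the measure $\mu$ is finite.
So (\ref{orth}) and Fubini's theorem give
\[
\sum_{x\in\Omega}\Delta(x)\,z_0^{n_0(x)}z_1^{n_1(x)}z^{W(x)/2}=0 .
\]
This power series converges absolutely and vanishes on an open set of
$(z_0,z_1,z)$. All its coefficients are therefore zero. In other words, if
$\Gamma$ is the set of configurations on $\Z_N$ with prescribed values of
$n_0$ and $n_1$, then $\sum_{x\in\Gamma\cap\Omega}\Delta(x)=0$. By rotation
invariance,
\[
\sum_{x\in\Gamma\cap\Omega}\Delta(x)=\frac{n_0+n_1}{N}\sum_{x\in\Gamma}\Delta(x).
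\]
Hence $\sum_{x\in\Gamma}\Delta(x)=0$ if $n_0+n_1>0$, and this is trivial if
$n_0+n_1=0$. The initial law is constant on each $\Gamma$, so
$\E[\Delta(X_0)]=0$. This is the first equality in (\ref{cons}). The second
follows by letting $t\to\infty$, since $f(X_t)$ converges a.s.\ to the
indicator of absorption in $\un1$.\qed

\noi
{\bf Proof of Theorem~\ref{T:main}} Theorem~\ref{T:cons} gives
$E_N(p)=\E[f(X_0)]$. By the law of large numbers, $n_1(X_0)/N\to p^2$ and
$n_0(X_0)/N\to(1-p)^2$ in probability. Bounded convergence now gives
(\ref{kirk}).\qed

\subsection{Clustering and the limit of long rings}

Put $\ell:=q+2R$, which bounds the size of a span, and
$|r|:=\sum_{a,b}r(a,b)$.

\medskip\noi
{\bf Proof of Lemma~\ref{L:walls}} Suppose that an interval containing a
unanimous panel is overwritten with the type of that panel. On either side,
consider the bonds between the panel and the first site outside the interval.
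The number of walls among them keeps its parity and is afterwards at most one.
So the number of walls cannot increase. It strictly decreases if the interval
contained two walls on the same side of the panel.

Let $d(x)\geq0$ be the sum over $a,b$ of $r(a,b)$ times the decrease in the
number of walls when $\Phi_{0,a,b}$ is applied to $x$. By translation
invariance, $w'(t)=-\E[d(X_t)]\leq0$.

To prove (\ref{cL}), assume that at time $t$ the interval $\{1,\ldots,L\}$
contains a unanimous panel and two walls. We claim that
$J:=\{1,\ldots,L+q\}$ contains a unanimous panel with two walls of $J$ on the
same side of it. To see this, look at the panel that starts immediately to the
right of the second wall. If it is unanimous, it has the required property.
If not, then $J$ contains three walls, and two of them lie on the same side of
the original panel.

By the symmetry of the rates, we may suppose that the panel is at $i$ and the
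two walls are to its right. Choose $a,b$ with $r(a,b)>0$ and $b\geq1$.
Applying $\Phi_{i,a,b},\Phi_{i+1,a,b},\ldots$ in this order, and using only
panels in $J$, we overwrite an interval that contains both walls. At least one
of these updates lowers the number of walls. Given $X_t$, the probability that
exactly these updates occur during $[t,t+1]$, in this order, among all updates
whose span comes within distance $\ell$ of $J$, is at least some
$\varepsilon_L>0$. Counting the wall-lowering updates with panel in $J$, we get
\[
\varepsilon_Lc_L(t)\leq|J|\int_t^{t+1}\E[d(X_s)]\,{\rm d}s
=(L+q)\big(w(t)-w(t+1)\big).
\]
This proves (\ref{cL}). Integrating, with $w(\infty):=\lim_{t\to\infty}w(t)$,
we obtain
\begin{equation}\label{cint}
\int_t^\infty c_L(s)\,{\rm d}s\leq C_L\big(w(t)-w(\infty)\big).
\end{equation}

By translation invariance, $m'(t)$ is the sum over $a,b$ of $r(a,b)$ times the
expected change in the number of ones when $\Phi_{0,a,b}$ is applied to $X_t$.
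An update has an effect only if its panel is unanimous and its span contains a
wall. Call a wall \emph{isolated} if there is no other wall within distance
$\ell$. Updates whose span contains a wall that is not isolated contribute at
most $\ell|r|c_{3\ell}(t)$ to $|m'(t)|$.

Every other update that has an effect has exactly one wall in its span, and
this wall is isolated. Using translation invariance again, we group these
updates by their wall. Consider an isolated wall with ones to its left. For
given $a,b$, the panels on its left create $b,b-1,\ldots,1$ ones, and the
panels on its right remove $a,a-1,\ldots,1$ ones. The total contribution is
\[
\sum_{a,b}r(a,b)\,\frac{b(b+1)-a(a+1)}2,
\]
which vanishes by symmetry. The same holds for a wall with zeros to its left.
Thus $|m'(t)|\leq\ell|r|c_{3\ell}(t)$, and (\ref{drift}) follows from
(\ref{cint}).\qed

\noi
{\bf Proof of Proposition~\ref{P:clust}} Let $v_L(t)$ be the probability that
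$\{1,\ldots,L\}$ contains no unanimous panel at time $t$. Counting the walls in
this interval gives
\begin{equation}\label{wbound}
w(t)\leq\frac1{L-1}+c_L(t)+v_L(t).
\end{equation}

Let $L\geq3q$, and consider an update that destroys all remaining unanimous
panels of $\{1,\ldots,L\}$. The configuration is afterwards constant on the
span, so the span meets $\{1,\ldots,L\}$ in fewer than $q$ sites. It therefore
contains $1$ or $L$, say $1$. The sites $q,\ldots,3q-1$ are not affected by the
update and contain no unanimous panel, so they contain two walls. Just before
the update, the interval $\{-\ell,\ldots,3q-1\}$ thus contained two walls and a
unanimous panel, namely the one that acted. The updates whose span contains
$1$ or $L$ have total rate at most $2\ell|r|$. Using (\ref{cint}), we conclude
that for $s\leq t$,
\begin{equation}\label{vbound}
v_L(t)\leq v_L(s)+2\ell|r|\int_s^\infty c_{\ell+3q}(s')\,{\rm d}s'
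\leq v_L(s)+C'\big(w(s)-w(\infty)\big),
\end{equation}
where $C'$ does not depend on $L$.

By translation invariance, $X_0$ a.s.\ has infinitely many unanimous panels to
the right of the origin. A given panel meets the span of no update before time
$s$ with a fixed positive probability, and these events are independent for
panels that are far enough apart. So $v_L(s)\to0$ as $L\to\infty$ for fixed
$s$. Also, $c_L(t)\to0$ as $t\to\infty$ by (\ref{cL}). Insert (\ref{vbound})
into (\ref{wbound}) and let first $t$, then $L$, and finally $s$ tend to
infinity. This gives $w(\infty)=0$. By (\ref{drift}), $m(t)$ converges. These
two facts imply the weak convergence.\qed

In the next two proofs we use a standard property of finite range Poisson
constructions: for fixed $t$, the value $X_t(0)$ is determined by the initial
types and the updates within an a.s.\ finite distance of the origin, and this
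distance can be chosen to depend on the Poisson processes only.

\medskip\noi
{\bf Proof of Theorem~\ref{T:large}~(a)} Start the processes on $\Z$ and $\Z_N$
in product measure with density $p$, and write $m_N,w_N$ for the quantities on
$\Z_N$. For fixed $t$ we have $m_N(t)\to m(t)$ and $w_N(t)\to w(t)$ as
$N\to\infty$. Letting $t'\to\infty$ in (\ref{drift}), we get for large $N$
\[
|E_N(p)-m_N(t)|\leq Cw_N(t)+\P[X_0\mbox{ has no unanimous panel in }\Z_N].
\]
The last term tends to zero, so $\limsup_N|E_N(p)-m(t)|\leq Cw(t)$. By
Proposition~\ref{P:clust}, it follows that
\begin{equation}\label{Em}
E(p)=\lim_{N\to\infty}E_N(p)=m(\infty).
\end{equation}
For fixed $t$, both $m(t)$ and $w(t)$ are continuous functions of $p$. Since
$w(t)$ decreases to zero for each $p\in[0,1]$, it does so uniformly by Dini's
theorem. By (\ref{drift}), $m(t)$ then converges uniformly in $p$, so $E$ is
continuous.\qed

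\noi
{\bf Proof of Theorem~\ref{T:markov}} Let $Q$ be the transition matrix of the
chain and $\pi$ its invariant law. Put
$y_\tau(t):=\P[X_t(0)=X_t(1)=\tau]$. This is positive, since with positive
probability the two sites start with type $\tau$ and are not updated.

Start a process $X^N$ on $\Z_N$ in $(X_0(1),\ldots,X_0(N))$, using the same
Poisson processes as $X$ for all spans inside $\{1,\ldots,N\}$. For fixed $t$,
the fraction of sites at which $X^N_t$ and $X_t$ differ tends to zero in
probability. Moreover, $X_t$ is ergodic under translations, being a factor of
a mixing Markov chain and independent i.i.d.\ Poisson processes. Hence
\begin{equation}\label{lln}
n_\tau(X^N_t)/N\longrightarrow y_\tau(t)\quad\mbox{in probability as }
N\to\infty.
\end{equation}

Now consider the law on $\{0,1\}^{\Z_N}$ that is proportional to
\[
\prod_{i\in\Z_N}Q\big(x(i),x(i+1)\big)
=Q(0,0)^{n_0}Q(1,1)^{n_1}\big(Q(0,1)Q(1,0)\big)^{W/2}.
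\]
Its density with respect to the previous initial law is
$Q(x(N),x(1))/(\pi(x(1))\,{\rm tr}\,Q^N)$. This is bounded uniformly in $N$,
because ${\rm tr}\,Q^N\to1$. So (\ref{lln}) also holds for the new initial law,
to which Theorem~\ref{T:cons} applies. Letting $N\to\infty$ in (\ref{cons})
shows that $y_1(t)/(y_0(t)+y_1(t))$, which is (\ref{ratio}), is constant. For
symmetric rates it tends to $m(\infty)$ by Proposition~\ref{P:clust}.\qed

\subsection{Larger panels}

We work in the setting of Section~\ref{S:low}. After rescaling time,
\[
r(1,0)=r(0,1)=1-\gamma\quad\mbox{and}\quad r(1,1)=\gamma
\qquad\mbox{for some }0\leq\gamma\leq1 .
\]
A maximal constant interval with at least $q$ sites then converts each adjacent
site with rate one. If it has exactly $q$ sites, the two conversions happen
simultaneously with rate $\gamma$. Shorter intervals do nothing.

\medskip\noi
{\bf Proof of Lemma~\ref{L:extra}} Let $K_t$ be the number of panels that
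consist of ones at time $t$. (The idea of discounting $q-1$ sites from each
interval also appears in \cite{TG14}.) If the ones form a single finite
interval, then $K$ is a martingale. Indeed, as long as $K>0$, the interval
gains and loses sites at the same mean rate $2$, and the value $0$ is a trap.
Since $|X_t|\geq K_t$, this gives $H(I)\geq1$ and $H(I\cup\{q\})\geq2$.

For $k,g\geq1$, say that a configuration has \emph{shape} $(k,g)$ if it
consists of a block of $q-1+k$ ones, followed by a gap of $g$ zeros and a
single one, with zeros everywhere else. The set $I\cup\{q+g\}$ has shape
$(1,g)$. Start in shape $(k,g)$, and let $T$ be the first time that $K=0$, or
the single one is removed, or it merges with the block. The zeros on the far
right remove the single one with rate one, so $\E[T]\leq1$. Let $B$ be the
event that at time $T$ the single one either merges with the block, or is
removed while the gap is shorter than $q$.

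We claim that $K_{t\wedge T}-1_{B\cap\{T\leq t\}}$ is a martingale. While the
gap has at least $q$ sites, $K$ has drift $2-2=0$, and no single jump can cause
$B$. While the gap is shorter, the block gains sites at mean rate $2$ and loses
sites with rate $1$, and the removal of the single one causes $B$ with rate
$1$. A merger adds one extra site to the block and also causes $B$, and these
two effects cancel. So the drift is zero in both situations. Jumps and rates
are bounded, so optional stopping gives $\E[K_T]=k+\P[B]$. After time $T$,
the process $K$ is a martingale. Hence
$\E[|X_t|]\geq\E[K_T1_{\{T\leq t\}}]$, and
\begin{equation}\label{HB}
H\big(I\cup\{q+g\}\big)-1\geq\P^{(1,g)}[B].
\end{equation}

A gap that is shorter than $q$ cannot grow before time $T$. Therefore, for
$g<q$,
\[
\P^{(k,g)}[B]\geq1-\varphi(k),
\]
where $\varphi(k)$ is the probability that the following chain, started in $k$,
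hits $0$ before an independent exponential time of mean one. The chain jumps
down by one with rate $1$. From $k\geq2$ it jumps up by one with rate $2$. From
$1$ it jumps to $2$ with rate $2-2\gamma$ and to $3$ with rate $\gamma$. (A
merger only makes $B$ occur earlier.)

By the strong Markov property, $\varphi(k)=\lambda^{k-1}\varphi(1)$, where
$\lambda\in[0,1]$ solves $4\lambda=1+2\lambda^2$. Thus $\lambda=1-1/\sqrt2$.
The first jump from $1$ gives
\[
(4-\gamma)\varphi(1)=1+\big((2-2\gamma)\lambda+\gamma\lambda^2\big)\varphi(1),
\quad\mbox{so}\quad
\varphi(1)=\frac1{2+\sqrt2-\gamma/2}.
\]
In particular, $\varphi(1)<0.35$, and $\varphi(k)<0.11$ for $k\geq2$.

In shape $(1,q)$, the block and the gap each act with total rate $2-\gamma$,
and the two half-lines of zeros each act with rate one. The block advances to
the right with rate one. So with probability $1/(6-2\gamma)$, the first jump
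leads to shape $(2,q-1)$ or $(3,q-1)$. It follows that
$\P^{(1,q)}[B]\geq0.89/(6-2\gamma)$.

Using these bounds, and then $q\geq3$ and $\varphi(1)<\frac12$, we find that
\begin{align*}
\sum_{g=1}^q\P^{(1,g)}[B]-\frac q2
&\geq(q-1)\big(1-\varphi(1)\big)+\frac{0.89}{6-2\gamma}-\frac q2\\
&\geq\frac12-2\varphi(1)+\frac{0.89}{6-2\gamma}.
\end{align*}
Since $\varphi(1)$ is convex in $\gamma$, checking $\gamma=0,1$ shows that
$2\varphi(1)\leq0.586+0.101\gamma$. Also,
$0.89/(6-2\gamma)\geq\frac{0.89}6(1+\gamma/3)\geq0.148+0.049\gamma$. The last
line of the display is therefore at least $0.062-0.052\gamma\geq0.01$. Together
with (\ref{HB}), this proves (\ref{extra}).\qed

\noi
{\bf Proof of Theorem~\ref{T:large}~(b)} Construct $X$ and all the $X^A$ from
the same Poisson processes. The maps (\ref{update}) are monotone and commute
with $x\mapsto1-x$. So if $A$ and $A'$ are disjoint, then
\begin{equation}\label{disjoint}
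X^{A'}_t\subset X^{\Z\setminus A}_t=\Z\setminus X^A_t\qquad(t\geq0).
\end{equation}

Put $D:=2q+3$ and $U:=\{-D,\ldots,q-1+D\}$. By a \emph{pattern} we mean the
set $I$, or a set $I\cup\{y\}$ with $y\in U\setminus I$ and $y\neq-1$. The
\emph{core} of a pattern $A$ is $A^\circ:=A\cap\{-q-1,\ldots,2q\}$. Let $X_0$
have product law with density $p$. We say that $A$ \emph{occurs at} $i$ if
$X_0\cap(i+U)=i+A$. At most one pattern occurs at each site.

Suppose that patterns occur at two sites $i<i'$. Since $X_0(i'-1)=0$, we have
$i'>i+q$. The sites $i'$ and $i'+1$ are then ones outside $i+I$, so they cannot
both lie in $i+U$. This forces $i'\geq i+q-1+D=i+3q+2$. The translated cores of
all occurring patterns are therefore disjoint subsets of $X_0$. By
monotonicity, (\ref{disjoint}) and translation invariance,
\begin{align*}
m(t)&\geq\sum_A\sum_{i\in\Z}\P[A\mbox{ occurs at }i]\;
\P\big[0\in X^{i+A^\circ}_t\big]\\
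&=\sum_A\P[A\mbox{ occurs at }0]\;\E\big[|X^{A^\circ}_t|\big].
\end{align*}

We let $t\to\infty$ and apply (\ref{Em}), Lemma~\ref{L:extra} and its mirror
image. Among the $2D-1$ patterns with $q+1$ points, the one with $y=q$ has
$H(A^\circ)\geq2$. The $2q$ patterns with a gap of size $1,\ldots,q$ contribute
at least $2q+q+\frac1{50}$ together. The other $2D-2-2q$ patterns have core
$I$. Hence
\begin{align*}
E(p)&\geq p^q(1-p)^{2D}+\big(2D+q+\tfrac1{50}\big)p^{q+1}(1-p)^{2D-1}\\
&=p^q+\big(q+\tfrac1{50}\big)p^{q+1}+O(p^{q+2}).
\end{align*}
Since $p^q/(p^q+(1-p)^q)=p^q+qp^{q+1}+O(p^{q+2})$, this proves
(\ref{fail}).\qed

\end{document}
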